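\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Short Derivation of the Weight Matrix]{A Short Derivation of the Weight Matrix\\ related to $(\SU(2)\times\SU(2),\diag)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weight of the matrix-valued orthogonal polynomials for the pair $(\SU(2)\times\SU(2),\diag)$ was expanded in Chebyshev polynomials by Koelink, van Pruijssen and Rom\'an. A short proof of their theorem is given for every matrix size. The generating function of the entries of the weight is a finite geometric series, and the expansion is read off from its sum. No Clebsch-Gordan coefficients or hypergeometric identities are needed. We also recover the complete block-diagonalization and the determinant of the weight.
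\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many classical orthogonal polynomials arise as zonal spherical functions on compact symmetric pairs $(U,K)$. For $\SU(2)\times\SU(2)$ with its diagonal subgroup one finds the Chebyshev polynomials of the second kind. When the trivial representation of $K$ is replaced by one of higher dimension, the spherical functions take values in matrices, and in good cases they lead to matrix-valued orthogonal polynomials, see e.g.\ \cite{GPT} for $(\SU(3),\U(2))$. Orthogonality then comes from the Schur relations, but it takes further work to write the weight explicitly.

For $(\SU(2)\times\SU(2),\diag)$ the subject starts with the vector-valued polynomials of Koornwinder \cite{Koo}. Koelink, van Pruijssen and Rom\'an \cite{KvPR} construct the corresponding matrix-valued polynomials of arbitrary size. Their central result \cite[Thm.~5.4]{KvPR} is an explicit expansion of each entry of the weight in Chebyshev polynomials. The block-diagonalization and the differential operators in \cite{KvPR} are derived from it. It is also the input for the LDU-decomposition in \cite{KvPR2} and the model for the Gegenbauer-type weights in \cite{KdlRR}.

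The proof in \cite{KvPR} writes the Fourier coefficients of the weight as double sums of products of four Clebsch-Gordan coefficients. These sums are evaluated in \cite[App.~A]{KvPR} by a Newton expansion, the Chu-Vandermonde sum and Sheppard's ${}_3F_2$-transformation. The same appendix reports other hypergeometric proofs by Rahman. The quantum analogue of Aldenhoven, Koelink and Rom\'an \cite[Thm.~4.8]{AKR} is likewise reduced to a separate summation lemma.

The purpose of this paper is to prove the expansion without forming these sums. The $2\ell+1$ spherical functions of degree zero are the coefficients of one symmetric power of a $2\times2$-matrix. The generating function of the weight is therefore the trace of a symmetric power, which is a geometric series. Summing it shows that neighbouring entries on an antidiagonal of the rescaled weight differ by a multiple of a single Chebyshev polynomial, and the theorem follows by telescoping. The coefficients come out as quotients of products of binomial coefficients, so their positivity is visible.

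The first of these steps is essentially known. Koornwinder \cite[Prop.~3.2]{Koo} observed that the matrix of the spherical functions of degree zero is, up to constant matrices, a representation evaluated at a $2\times2$-matrix. This is reproved and extended to $\SU(n+1)$ in \cite{KvPR3}, and van Pruijssen and Rom\'an \cite{vPR} express the same matrix in Krawtchouk polynomials and obtain a factorization of the weight. Lemma \ref{lem:binomial} is a form of Koornwinder's observation, and we include its proof. To our knowledge, the derivation of the Chebyshev expansion from it in Section \ref{sec:weight} is new.

The paper is organized as follows. In Section \ref{sec:spherical} we recall the definitions and give the generating function of the spherical functions of degree zero. In Section \ref{sec:weight} we prove the expansion of the weight, Theorem \ref{thm:weight}. The remaining sections are not needed for this proof. In Section \ref{sec:reduction} we deduce the block-diagonalization and the determinant, and in Section \ref{sec:examples} we work out the smallest cases.

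\section{Spherical Functions of Degree Zero}\label{sec:spherical}

Let $K=\SU(2)$, embedded diagonally in $U=K\times K$. As in \cite{KvPR} we put $m_t=\diag(e^{it/2},e^{-it/2})\in K$ and $a_t=(m_t,m_{-t})\in U$. We fix $\ell\in\frac12\bbN$ and write $N=2\ell$.

We realize the irreducible unitary representation of $K$ of dimension $N+1$ on the space $H^\ell$ of symmetric tensors in $(\bbC^2)^{\otimes N}$ by
\[
T^\ell(g)=g^{\otimes N}|_{H^\ell}.
\]
This formula makes sense for every complex $2\times2$-matrix $g$, and we still have $T^\ell(gh)=T^\ell(g)T^\ell(h)$ and $T^\ell(g^*)=T^\ell(g)^*$. The normalized symmetrizations $\xi_r$ of $e_1^{\otimes(N-r)}\otimes e_2^{\otimes r}$, $0\le r\le N$, form the orthonormal weight basis of $H^\ell$, and
\begin{equation}\label{eq:diag}
T^\ell(\diag(X,Y))\,\xi_r=X^{N-r}Y^r\,\xi_r,\qquad X,Y\in\bbC.
\end{equation}
The polynomial model used in \cite{KvPR} is unitarily equivalent to this one, with $\xi_r$ corresponding to the vector $\psi^\ell_{r-\ell}$ there.

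\begin{definition}\label{def:sf}
Suppose that $H^\ell$ occurs in the $K$-representation $H^{\ell_1}\otimes H^{\ell_2}$, and let $\beta\colon H^\ell\to H^{\ell_1}\otimes H^{\ell_2}$ be an isometric $K$-intertwiner. The corresponding spherical function $\Phi^\ell_{\ell_1,\ell_2}\colon U\to\End(H^\ell)$ is
\[
\Phi^\ell_{\ell_1,\ell_2}(g,h)=\beta^*\circ\bigl(T^{\ell_1}(g)\otimes T^{\ell_2}(h)\bigr)\circ\beta .
\]
\end{definition}

Since $H^{\ell_1}\otimes H^{\ell_2}$ is multiplicity free, $\beta$ is unique up to a scalar of modulus one, and this scalar cancels. So Definition \ref{def:sf} agrees with \cite[Def.~2.2]{KvPR} for any choice of $\beta$. The weight only involves the spherical functions of degree zero, i.e.\ those with $\ell_1+\ell_2=\ell$. We denote them by
\[
F_j=\Phi^\ell_{j/2,\,(N-j)/2},\qquad 0\le j\le N.
\]

\begin{lemma}\label{lem:binomial}
For $g,h\in K$ and $s\in\bbC$ we have
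\[
\sum_{j=0}^N\binom Nj s^jF_j(g,h)=T^\ell(sg+h).
\]
\end{lemma}

\begin{proof}
A symmetric tensor is symmetric in its first $j$ and in its last $N-j$ factors. Hence we can take for $\beta$ the inclusion $H^\ell\subset H^{j/2}\otimes H^{(N-j)/2}$, which gives
\begin{equation}\label{eq:matrixcoef}
\langle F_j(g,h)\xi,\eta\rangle=\bigl\langle(g^{\otimes j}\otimes h^{\otimes(N-j)})\xi,\eta\bigr\rangle,\qquad \xi,\eta\in H^\ell.
\end{equation}
The coefficient of $s^j$ in $(sg+h)^{\otimes N}$ is a sum of $\binom Nj$ operators, each conjugate to $g^{\otimes j}\otimes h^{\otimes(N-j)}$ by a permutation of the tensor factors. These permutations are unitary and fix $\xi$ and $\eta$, so each of the operators has the matrix coefficient \eqref{eq:matrixcoef}.
\end{proof}

\section{The Weight Matrix}\label{sec:weight}

By Lemma \ref{lem:binomial} and \eqref{eq:diag}, each $F_j(a_t)$ is diagonal in the weight basis. The full spherical function $\Phi^\ell_0(a_t)$ is the square matrix whose $p$-th row is the diagonal of $F_{\ell+p}(a_t)$, $p\in\{-\ell,-\ell+1,\ldots,\ell\}$. The weight matrix of \cite[\S4]{KvPR} is
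\[
V^\ell(a_t)=\sin^2(t)\,v^\ell(a_t),\qquad v^\ell(a_t)=\Phi_0^\ell(a_t)\Phi_0^\ell(a_t)^*,
\]
so that $v^\ell(a_t)_{p,q}=\tr\bigl(F_{\ell+p}(a_t)F_{\ell+q}(a_t)^*\bigr)$. We fix $t$ and rescale the entries by
\begin{equation}\label{eq:w}
w_{j,k}=\binom Nj\binom Nk\,v^\ell(a_t)_{j-\ell,\,k-\ell},\qquad 0\le j,k\le N.
\end{equation}
For all other pairs of integers we put $w_{j,k}=0$.

\begin{lemma}\label{lem:generating}
Let $z=e^{it}$, $X=(1+sz)(1+uz^{-1})$ and $Y=(1+sz^{-1})(1+uz)$. Then, as polynomials in $s$ and $u$,
\begin{equation}\label{eq:generating}
\sum_{j,k}w_{j,k}\,s^ju^k=\sum_{r=0}^NX^{N-r}Y^r .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to take $s$ and $u$ real. By Lemma \ref{lem:binomial} the left hand side is
\[
\tr\bigl(T^\ell(sm_t+m_{-t})\,T^\ell(um_t+m_{-t})^*\bigr)=\tr\,T^\ell\bigl((sm_t+m_{-t})(um_{-t}+m_t)\bigr).
\]
The last product of $2\times2$-matrices is $\diag(X,Y)$, so the result follows from \eqref{eq:diag}.
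\end{proof}

Interchanging $s$ and $u$ interchanges $X$ and $Y$, and inverting both $s$ and $u$ sends $(X,Y)$ to $(su)^{-1}(Y,X)$. Thus \eqref{eq:generating} gives $w_{j,k}=w_{k,j}=w_{N-j,N-k}$, or
\begin{equation}\label{eq:symmetries}
v^\ell(a_t)_{p,q}=v^\ell(a_t)_{q,p}=v^\ell(a_t)_{-p,-q}.
\end{equation}
In particular the entries with $q\le p$ determine the weight. We use the notation $U_d(\cos t)=(z^{d+1}-z^{-d-1})/(z-z^{-1})$ for the Chebyshev polynomials of the second kind and $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$.

\begin{theorem}[{\cite[Thm.~5.4]{KvPR}}]\label{thm:weight}
For $p,q\in\{-\ell,-\ell+1,\ldots,\ell\}$ with $q\le p$ we have
\begin{equation}\label{eq:expansion}
V^\ell(a_t)_{p,q}=\sin^2(t)\sum_{n=0}^{\ell+q}c^\ell_n(p,q)\,U_{2\ell+p+q-2n}(\cos t),
\end{equation}
where
\begin{align}
c_n^\ell(p,q)&=\binom{2\ell+1}{n}\binom{2\ell+1}{2\ell+1+p+q-n}\binom{2\ell}{\ell+p}^{-1}\binom{2\ell}{\ell+q}^{-1}\label{eq:c-binomial}\\
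&=\frac{2\ell+1}{\ell+p+1}\,\frac{(\ell-q)!\,(\ell+q)!}{(2\ell)!}\,
\frac{(-1)^{\ell+q-n}(p-\ell)_{\ell+q-n}}{(\ell+p+2)_{\ell+q-n}}\,\frac{(2\ell+2-n)_n}{n!}.\label{eq:c-pochhammer}
\end{align}
The coefficient $c_n^\ell(p,q)$ is positive if $n\ge p+q$ and zero otherwise. In particular, all coefficients lie in $\bbQ_{>0}$ if $p+q\le0$.
\end{theorem}

\begin{proof}
By continuity we may assume $z\ne\pm1$. Multiplying \eqref{eq:generating} by $X-Y=(z-z^{-1})(s-u)$ gives
\begin{equation}\label{eq:summed}
(z-z^{-1})(s-u)\sum_{j,k}w_{j,k}\,s^ju^k=X^{N+1}-Y^{N+1}.
\end{equation}
By the binomial theorem, the coefficient of $s^{j+1}u^k$ on the right hand side is $\binom{N+1}{j+1}\binom{N+1}{k}(z^{j+1-k}-z^{k-j-1})$. Therefore, for all integers $j\ge k\ge0$,
\begin{equation}\label{eq:step}
w_{j,k}-w_{j+1,k-1}=\binom{N+1}{j+1}\binom{N+1}{k}\,U_{j-k}(\cos t).
\end{equation}
Now take $j=\ell+p$ and $k=\ell+q$, and add the identities \eqref{eq:step} for the pairs $(j+k-n,n)$, $n=0,\ldots,k$. The left hand side telescopes and $w_{j+k+1,-1}=0$, so
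\[
w_{j,k}=\sum_{n=0}^k\binom{N+1}{j+k+1-n}\binom{N+1}{n}\,U_{j+k-2n}(\cos t).
\]
By \eqref{eq:w} this is \eqref{eq:expansion} with the coefficients \eqref{eq:c-binomial}, and the statements on positivity can be read off. To pass to the form \eqref{eq:c-pochhammer}, which is the one in \cite{KvPR}, substitute
\[
\binom{N+1}{n}=\frac{(N+2-n)_n}{n!},\qquad
\binom{N+1}{j+1+m}=\binom Nj\,\frac{N+1}{j+1}\,\frac{(-1)^m(j-N)_m}{(j+2)_m}
\]
with $m=k-n$.
\end{proof}

\begin{remark}
Put $f_\pm(s)=(1+sz^{\pm1})^{N+1}$. The right hand side of \eqref{eq:summed} equals $f_+(s)f_-(u)-f_-(s)f_+(u)$. So $(z-z^{-1})(w_{j,k})$ is the B\'ezout matrix of $f_+$ and $f_-$, and the telescoping above is the classical way to compute the entries of such a matrix.
\end{remark}

\section{Block-Diagonalization and the Determinant}\label{sec:reduction}

In this section we assume $N\ge1$, and we label rows and columns by $0,\ldots,N$. Let $J$ be the involution $\xi_r\mapsto\xi_{N-r}$. It commutes with $v^\ell(a_t)$ by \eqref{eq:symmetries}. The case $B'=B$ of the next proposition is the description of the commutant in \cite[Prop.~5.5]{KvPR}. The case $B'=B^*$ governs non-unitary reductions, see Tirao and Zurri\'an \cite{TZ}, and for this weight it is due to Koelink and Rom\'an \cite{KR}.

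\begin{prop}\label{prop:commutant}
Let $B$ and $B'$ be constant matrices with $Bv^\ell(a_t)=v^\ell(a_t)B'$ for all $t$. Then $B$ is a linear combination of $I$ and $J$.
\end{prop}

\begin{proof}
Write $v^\ell(a_t)=\sum_{d}A_d\,U_d(\cos t)$. By Theorem \ref{thm:weight} and \eqref{eq:symmetries}, the entry $(A_d)_{j,k}$ is non-zero precisely when $j+k-d$ is even and $|j-k|\le d\le\min(j+k,2N-j-k)$. In particular $(A_1)_{j,k}\ne0$ precisely when $|j-k|=1$. Moreover $A_0$ is diagonal and $A_N$ is antidiagonal, and \eqref{eq:c-binomial} gives
\[
(A_0)_{j,j}=\mu_j\binom Nj^{-2},\qquad (A_N)_{N-j,j}=\binom Nj^{-2},\qquad \mu_j=\binom{N+1}{j}\binom{N+1}{j+1}.
\]
Since $BA_d=A_dB'$ for all $d$, the matrix $B$ commutes with every $A_dA_0^{-1}$, and so does $J$. Using $\mu_j=\mu_{N-j}$ we find $(A_NA_0^{-1})^2=\diag(\mu_j^{-2})$. Here $\mu_0=\mu_N=N+1$, whereas $\mu_j\ge(N+1)^2$ for $0<j<N$. It follows that $B\xi_0=\alpha\xi_0+\gamma\xi_N$ for some $\alpha,\gamma\in\bbC$.

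Now $B-\alpha I-\gamma J$ annihilates $\xi_0$ and commutes with $A_1A_0^{-1}$. The latter matrix is tridiagonal with non-zero subdiagonal entries, so $\xi_0$ is a cyclic vector for it. Hence $B=\alpha I+\gamma J$.
\end{proof}

\begin{cor}
With respect to the eigenspaces of $J$ the weight $V^\ell$ is block diagonal, with blocks of size $\lceil\ell+\frac12\rceil$ and $\lfloor\ell+\frac12\rfloor$. No substitution $V^\ell\mapsto MV^\ell M^*$ with a constant invertible matrix $M$ produces more than two diagonal blocks.
\end{cor}

\begin{proof}
The first statement holds because $J$ is self-adjoint and commutes with $V^\ell$. If $MV^\ell M^*$ is block diagonal and $P$ is the coordinate projection onto one of the blocks, then $B=M^{-1}PM$ satisfies $Bv^\ell=v^\ell B^*$. Three blocks would give three linearly independent matrices $B$, contradicting Proposition \ref{prop:commutant}.
\end{proof}

The next formula is \cite[Conj.~5.8]{KvPR}, because $c_0^\ell(p,-p)=\binom{2\ell}{\ell+p}^{-2}$. It was proved in \cite{KvPR2} from the LDU-decomposition. That paper also points out that one can compute $\det\Phi_0^\ell$ along the lines of \cite{Koo}, which is what we do here.

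\begin{prop}\label{prop:det}
$\det v^\ell(a_t)=(2\sin t)^{N(N+1)}\prod_{j=0}^N\binom Nj^{-2}$.
\end{prop}

\begin{proof}
Let $\omega=e^{it/2}$. Lemma \ref{lem:binomial} and \eqref{eq:diag} give, after homogenizing,
\[
\sum_{j=0}^N\binom Nj\Phi_0^\ell(a_t)_{j,r}\,y^{N-j}s^j=(\omega^{-1}y+\omega s)^{N-r}(\omega y+\omega^{-1}s)^r .
\]
So $\diag\bigl(\binom Nj\bigr)\Phi_0^\ell(a_t)$ is the matrix, in the monomial basis, of the $N$-th symmetric power of a linear map of determinant $\omega^{-2}-\omega^2=-2i\sin t$. Its determinant is therefore $(-2i\sin t)^{N(N+1)/2}$. Now use $\det v^\ell=|\det\Phi^\ell_0|^2$.
\end{proof}

\section{Examples}\label{sec:examples}

Put $x=\cos t$. Formula \eqref{eq:step} gives the first column $w_{j,0}=\binom{N+1}{j+1}U_j(x)$, and each step along an antidiagonal adds one term. By \eqref{eq:symmetries} we only need $k\le j$ and $j+k\le N$. The matrices below agree with those in \cite[\S8]{KvPR}.

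\subsection{The case $\ell=\frac12$}
We have $w_{0,0}=2$ and $w_{1,0}=U_1$, so
\[
v^{1/2}=\begin{pmatrix}2&2x\\2x&2\end{pmatrix}.
\]

\subsection{The case $\ell=1$}
The first column is $3,\ 3U_1,\ U_2$, and $w_{1,1}=U_2+9$, so
\[
v^1=\begin{pmatrix}3&3x&4x^2-1\\3x&x^2+2&3x\\4x^2-1&3x&3\end{pmatrix}.
\]

\subsection{The case $\ell=\frac32$}
The first column is $4,\ 6U_1,\ 4U_2,\ U_3$. Next we find $w_{1,1}=4U_2+24$ and $w_{2,1}=U_3+16U_1$, so
\[
v^{3/2}=\begin{pmatrix}
4&2U_1&\frac43U_2&U_3\\[2pt]
2U_1&\frac19(4U_2+24)&\frac19(U_3+16U_1)&\frac43U_2\\[2pt]
\frac43U_2&\frac19(U_3+16U_1)&\frac19(4U_2+24)&2U_1\\[2pt]
U_3&\frac43U_2&2U_1&4
\end{pmatrix}.
\]

\end{document}
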